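\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\Dsg}{D_{\operatorname{sg}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Homsg}{\operatorname{Hom}_{\operatorname{sg}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
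\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

\title[Indecomposability of singularity categories]{Singularity categories of local rings have no semiorthogonal decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the singularity category of a commutative Noetherian local ring has no nontrivial semiorthogonal decomposition. The ring need not be Gorenstein or Cohen--Macaulay, and its singularity need not be isolated. In place of Serre duality, we use a trace that is nonzero on every nonzero thick subcategory. Firstly, we show that two nonzero semiorthogonal objects never build the residue field. Secondly, we deduce that every precovering or preenveloping thick subcategory is trivial. Thirdly, we show that an object of finite complete intersection dimension, over any local ring, cannot strongly generate a nonzero proper thick subcategory.
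\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper rests on a nonvanishing statement for a trace on the singularity category of a local ring, see Lemma~\ref{lem:socle}. It allows us to decide, for every commutative Noetherian local ring, whether this category can be glued from smaller pieces.

The \textit{singularity category} $\Dsg(R)$ of a Noetherian ring $R$ is the Verdier quotient of the bounded derived category of finitely generated modules by the perfect complexes \cite{Buchweitz,Orlov}. A \textit{semiorthogonal decomposition} \cite{BK} presents a triangulated category as an extension of two subcategories with no morphisms from the first to the second. Singularity categories of connected noncommutative algebras can have such decompositions. Upper triangular matrices over $k[x]/(x^2)$ give an example. We consider the problem of whether this can happen for a commutative local ring.

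The usual obstruction to a decomposition is Serre duality, as in the results of Bridgeland and of Kawatani and Okawa for smooth projective varieties \cite{Bridgeland,KO}. It applies to isolated Gorenstein singularities, whose singularity categories are Calabi--Yau \cite{Auslander}. For henselian Gorenstein rings, indecomposability follows from Takahashi's classification of contravariantly finite resolving subcategories \cite{Takahashi}. Over an arbitrary local ring, Christensen, Piepmeyer, Striuli and Takahashi treated one important subcategory: if the totally reflexive modules are contravariantly finite, then they are all free or the ring is Gorenstein \cite{CPST}.

Without the Gorenstein hypothesis, $\Dsg(R)$ is quite different. The endomorphism ring of the residue field $k$ is then infinite-dimensional over $k$ \cite{AV}, and the Krull--Schmidt property can fail. For instance, $k\cong k[1]^{\oplus 2}\cong k[2]^{\oplus 4}\cong\cdots$ over $k[x,y]/(x,y)^2$. Our first result says that the answer to the problem is nevertheless the same for all local rings. The terminology is recalled in Definition~\ref{def:precover}.

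\begin{theorem}\label{thm:main}
Let $R$ be a commutative Noetherian local ring. If a thick subcategory $\cX$ of $\Dsg(R)$ is precovering or preenveloping, then $\cX=0$ or $\cX=\Dsg(R)$. Moreover, neither $\Dsg(R)$ nor its idempotent completion has a nontrivial semiorthogonal decomposition.
\end{theorem}

Nonzero orthogonal objects do exist, such as $R/(x)$ and $R/(y)$ over $R=k[x,y]/(x^2,y^2)$. We obtain Theorem~\ref{thm:main} by showing that such a pair always misses the residue field.

\begin{theorem}\label{thm:pair}
Let $R$ be a commutative Noetherian local ring with residue field $k$. Let $M,N$ be nonzero objects of $\Dsg(R)$ such that
\begin{displaymath}
\Hom_{\Dsg(R)}(M,N[i])=0\quad\text{for all } i\in\mathbb{Z}.
\end{displaymath}
Then $k$ does not belong to the thick subcategory generated by $M\oplus N$.
\end{theorem}

For a complete intersection of codimension $c$, the support varieties of \cite{AB} translate this into the connectedness of $\mathbb{P}^{c-1}$. Thus Theorem~\ref{thm:pair} is a connectedness statement for rings that have no such support theory.

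Our application concerns strong generation. Oppermann and \v{S}\v{t}ov\'{i}\v{c}ek proved that no proper thick subcategory of $D^b(R)$ containing $R$ is strongly generated \cite{OS}. Lank and Olander extended this to Noetherian schemes \cite{LO}, and Elagin and Lunts treated all nonzero thick subcategories when $\operatorname{Spec}R$ is connected \cite{EL}. The analogous question for singularity categories is studied in the recent preprint \cite{SG}, where the classes of rings treated include henselian complete intersections and locally dominant rings. The next result places its hypotheses on the generator and none on the ring.

\begin{theorem}\label{thm:strong}
Let $R$ be a commutative Noetherian local ring, $\cX$ a nonzero thick subcategory of $\Dsg(R)$, and $G$ an object of $D^b(R)$. Assume one of the following holds for some $n\geq 1$:
\begin{enumerate}
\item $\cX=\langle G\rangle_n$ and $G$ has finite complete intersection dimension;
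\item $\cX=|G|_n$ and $\Ext^i_R(G,R)=0$ for $i\gg0$.
\end{enumerate}
Then $\cX=\Dsg(R)$. In case (1), $R$ is a complete intersection.
\end{theorem}

Here $\langle G\rangle_n$ and $|G|_n$ consist of the objects built from $G$ in $n$ steps, with and without shifts respectively. Part (1) settles the strong generation question for all local complete intersections. We do not know whether the hypotheses on $G$ can be dropped, so we do not settle that question for arbitrary local rings.

\begin{notation}
Rings are commutative and Noetherian, and complexes are indexed homologically.
\begin{itemize}
\item $D^b(R)$ is the bounded derived category of finitely generated $R$-modules.
\item $\Homsg$ denotes morphisms in the singularity category.
\item A \textit{resolution} of $M\in D^b(R)$ is a complex $F\simeq M$ of finite free modules with $F_i=0$ for $i\ll0$. Its brutal truncations are the subcomplex $F_{<n}$ and the quotient $F_{\geq n}$.
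\item The differential on $\Hom(F,F')$ is $du=\partial u-(-1)^{|u|}u\partial$.
\end{itemize}
\end{notation}

\section{Decompositions}
\label{sec:decompositions}

We collect the required terminology and a description of morphisms in the singularity category. The material is standard, see \cite{BK,BVdB,Buchweitz,AV}. Fix a triangulated category $\cT$.

\begin{definition}\label{def:generation}
Let $\cA,\cB,\cG$ be classes of objects in $\cT$.
\begin{enumerate}
\item $\cA*\cB$ consists of the objects $Y$ fitting into a distinguished triangle $A\to Y\to B\to A[1]$ with $A\in\cA$ and $B\in\cB$.
\item $|\cG|_1$ is the closure of $\cG$ under finite sums and retracts, and $|\cG|_n$ consists of the retracts of objects in $|\cG|_{n-1}*|\cG|_1$. This is the filtration that defines rank in \cite{DM}.
\item For an object $G$, set $\langle G\rangle_n:=|\{G[i]:i\in\mathbb{Z}\}|_n$. The union $\langle G\rangle$ of these is the smallest \textbf{thick} subcategory, that is, triangulated subcategory closed under retracts, containing $G$.
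\item A thick subcategory is \textbf{strongly generated} if it equals some $\langle G\rangle_n$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:precover}
Let $\cX$ be a full additive subcategory of $\cT$.
\begin{enumerate}
\item A map $X\to Y$ with $X\in\cX$ is a \textbf{precover} if every map from an object of $\cX$ to $Y$ factors through it. We call $\cX$ \textbf{precovering}, or contravariantly finite, if every object has a precover. \textbf{Preenveloping} is the dual notion.
\item $\cX^\perp$ consists of the objects $Y$ with $\Hom(\cX,Y)=0$.
\item A \textbf{semiorthogonal decomposition} is a pair $(\cA,\cB)$ of thick subcategories with $\Hom(\cA,\cB)=0$ and $\cT=\cA*\cB$. It is \textbf{trivial} if $\cA=0$ or $\cB=0$. In any such decomposition, $\cA$ is precovering.
\end{enumerate}
\end{definition}

\begin{remark}\label{rmk:ghost}
A map $g$ is a \textbf{$\cG$-ghost} if $\Hom(U,g)=0$ for all $U\in\cG$. We do not assume that $\cG$ is closed under shifts. The ghost lemma \cite{Kelly} says that a composite of $n$ $\cG$-ghosts is a $|\cG|_n$-ghost.
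\end{remark}

\begin{remark}\label{rmk:action}
Tensoring with a perfect complex $P$ is an exact endofunctor of $\Dsg(R)$. It preserves every thick subcategory, because $P$ lies in the thick subcategory of $D^b(R)$ generated by $R$.
\end{remark}

Let $F,F'$ be resolutions. Call a homogeneous map $F\to F'$ \textbf{finite} if it vanishes on $F_i$ for $i\gg0$. Finite maps are stable under $d$ and under composition with arbitrary homogeneous maps. Write $V(F,F')$ for the quotient of $\Hom(F,F')$ by the finite maps. Its homology is Tate--Vogel cohomology \cite{Goichot,AV}.

\begin{lemma}\label{lem:vogel}
If $F,F'$ are resolutions of $M,N$, then
\begin{displaymath}
\Homsg(M,N[-j])=\operatorname{colim}_n\Hom_{D^b(R)}(F,F'_{\geq n}[-j])=H_jV(F,F'),
\end{displaymath}
and composition is induced by composition of homogeneous maps.
\end{lemma}

\begin{proof}
A map from a perfect complex to $F'$ factors through some $F'_{<n}$. Hence the maps $F'\to F'_{\geq n}$ are cofinal among the maps out of $F'$ with perfect cone, which gives the first equality. Next, $\Hom(F,F'_{\geq n})=\Hom(F,F')/\Hom(F,F'_{<n})$, and the union of the complexes $\Hom(F,F'_{<n})$ consists of the finite maps. This gives the second equality. Finally, a chain map $F'\to F''_{\geq n}$ factors through $F'_{\geq n}$, so fractions of this form compose componentwise.
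\end{proof}

\begin{remark}\label{rmk:consequences}
The first equality in Lemma~\ref{lem:vogel} has two consequences.
\begin{enumerate}
\item If $R\to R'$ is flat, then $\Homsg(M,N)\otimes_RR'\cong\Homsg(M\otimes_RR',N\otimes_RR')$.
\item Suppose $\Ext^i_R(M,R)=0$ for $i\gg0$. The kernel of $F'_{\geq n}\to F'_{\geq n+1}$ is $F'_n[n]$, so the colimit stabilizes. Hence every $\Homsg(M,N[i])$ is a finitely generated $R$-module. For $i\gg0$ all transition maps are bijective, and so $\Homsg(M,N[i])=\Ext^i_R(M,N)$.
\end{enumerate}
\end{remark}

\begin{definition}\label{def:cidim}(\cite{AGP})
Let $R$ be local. An object $G\in D^b(R)$ has \textbf{finite complete intersection dimension} if there are local homomorphisms $R\to R'\leftarrow Q$ such that the first is flat, the second is surjective with kernel generated by a regular sequence, and $G\otimes_RR'$ is perfect over $Q$.
\end{definition}

\begin{remark}\label{rmk:operators}
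Keep this notation, and let $c$ be the length of the regular sequence. We use the following facts from \cite{Gulliksen,AGP,AS}.
\begin{enumerate}
\item There are natural transformations $\chi_1,\dots,\chi_c\colon\operatorname{id}\to[2]$ of $D^b(R')$ commuting with the shift. If $U,Y\in D^b(R')$ and $U$ is perfect over $Q$, then $\Ext^*_{R'}(U,Y)$ is finitely generated over $R'[\chi_1,\dots,\chi_c]$.
\item $\Ext^i_R(G,R)=0$ for $i\gg0$.
\item If the residue field of $R$ has finite complete intersection dimension, then $R$ is a complete intersection.
\end{enumerate}
\end{remark}

\section{Traces}
\label{sec:traces}

We now construct the trace and prove the theorems. The plan for Theorem~\ref{thm:pair} is as follows. We produce a map out of $k$ that has nonzero trace and factors through both $\langle M\rangle$ and $\langle N\rangle$. If $M\oplus N$ built $k$, then additivity would force this trace to vanish.

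\begin{setup}\label{setup}
Let $(R,\m,k)$ be a local ring. Choose a maximal regular sequence $\boldsymbol{x}$ in $\m$, possibly empty. Let $K$ be its Koszul complex, $\overline R:=R/(\boldsymbol{x})$, and $\varepsilon\colon K\to\overline R$ the augmentation, which is a quasi-isomorphism. Since $\overline R$ has depth zero, we may fix a nonzero $s\in\overline R$ with $\m s=0$. Write $\overline F:=F\otimes\overline R$, and set
\begin{displaymath}
TM:=(M\otimes K)[-1].
\end{displaymath}
By Remark~\ref{rmk:action}, $T$ preserves thick subcategories of $\Dsg(R)$.
\end{setup}

A finite endomorphism $u$ of $\overline F$ of degree zero has a supertrace $\str(u):=\sum_i(-1)^i\operatorname{tr}(u_i)\in\overline R$. Suppose $u,v$ are homogeneous maps in opposite directions with $|u|+|v|=0$, and one of them is finite. Since $\overline R$ is commutative,
\begin{equation}\label{eq:str}
\str(uv)=(-1)^{|u|}\str(vu).
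\end{equation}
In particular, $\str(du)=0$ for every finite $u$ of degree one.

\begin{definition}\label{def:trace}
Let $y\colon M\to TM$ be a map in $\Dsg(R)$ and $F$ a resolution of $M$. By Lemma~\ref{lem:vogel}, $y$ is represented by a map $\tilde y\colon F\to F\otimes K$ of degree one with $d\tilde y$ finite. Let $\bar y\colon\overline F\to\overline F$ be the $\overline R$-linear extension of $(1\otimes\varepsilon)\tilde y$. The \textbf{trace} of $y$ is
\begin{displaymath}
\tau(y):=\str(d\bar y)\in\overline R.
\end{displaymath}
\end{definition}

Two representatives differ by a boundary plus a finite map, so $\tau(y)$ does not depend on $\tilde y$. The construction is modeled on Tate's definition of residues \cite{Tate}. For isolated Gorenstein singularities, Murfet used traces of a related kind to describe Auslander's duality \cite{Murfet}. The next lemma, applied to an isomorphism, shows that $\tau$ does not depend on $F$ either.

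\begin{lemma}\label{lem:cyclic}
For maps $g\colon M\to N$ and $y\colon N\to TM$ in $\Dsg(R)$, one has $\tau(y\circ g)=\tau(Tg\circ y)$.
\end{lemma}

\begin{proof}
Choose representatives and let $\bar g,\bar y$ be the induced maps over $\overline R$. They have degrees zero and one, and $d\bar g,d\bar y$ are finite. We have
\begin{displaymath}
d(\bar y\bar g)=(d\bar y)\bar g-\bar y(d\bar g),\qquad d(\bar g\bar y)=\bar g(d\bar y)+(d\bar g)\bar y.
\end{displaymath}
These have the same supertrace by \eqref{eq:str}.
\end{proof}

\begin{lemma}\label{lem:vanishing}
Let $\cA,\cB$ be thick subcategories of $\Dsg(R)$ with $\Homsg(\cA,\cB)=0$, and let $Y$ be a retract of an object in $\cA*\cB$. If $f\colon Y\to TY$ factors through an object of $\cA$ and also through an object of $\cB$, then $\tau(f)=0$.
\end{lemma}

\begin{proof}
If $Y\xrightarrow{j}Y'\xrightarrow{r}Y$ is the identity, then $\tau(Tj\circ f\circ r)=\tau(f)$ by Lemma~\ref{lem:cyclic}. So we may assume there is a distinguished triangle
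\begin{displaymath}
A\xrightarrow{\iota}Y\xrightarrow{\pi}B\to A[1]
\end{displaymath}
with $A\in\cA$ and $B\in\cB$. Represent $B[-1]\to A$ by a chain map as in Lemma~\ref{lem:vogel} and take its cone. Up to isomorphism, the triangle then comes from a degreewise split exact sequence of resolutions $0\to F_A\to F\to F_B\to0$.

Let $\tilde f$ represent $f$. Its block $F_A\to F_B\otimes K$ represents an element of $\Homsg(A,TB)=0$, so this block equals $dz+u$ with $u$ finite. Extend $z$ and $u$ to maps $F\to F\otimes K$ using a graded splitting, and subtract $dz+u$ from $\tilde f$. Now $\tilde f$ carries $F_A$ into $F_A\otimes K$. Its diagonal blocks represent maps $f_A\colon A\to TA$ and $f_B\colon B\to TB$ satisfying
\begin{displaymath}
T\iota\circ f_A=f\circ\iota,\qquad f_B\circ\pi=T\pi\circ f.
\end{displaymath}
As $d\bar f$ is block triangular with diagonal blocks $d\bar f_A$ and $d\bar f_B$, we get $\tau(f)=\tau(f_A)+\tau(f_B)$.

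Since $f$ factors through $\cB$, we have $f\circ\iota=0$. Hence $f_A$ factors through $TB[-1]\in\cB$, and so $f_A=0$. Since $f$ factors through $\cA$, we have $T\pi\circ f=0$. Hence $f_B$ factors through $A[1]\in\cA$, and so $f_B=0$.
\end{proof}

Next we produce maps with nonzero trace. Tensoring $k[-1]\to\m\to R$ with $K$ gives a distinguished triangle in $D^b(R)$:
\begin{equation}\label{eq:triangle}
Tk\xrightarrow{\Delta}\m\otimes K\xrightarrow{\rho}K\to Tk[1].
\end{equation}
The map $\Delta$ is invertible in $\Dsg(R)$. Let $\sigma\colon k\to\overline R\cong K$ be the map in $D^b(R)$ given by $1\mapsto s$. A \textbf{socle lift} is a map $\varphi\colon k\to\m\otimes K$ in $D^b(R)$ with $\rho\varphi=\sigma$. It determines a map in $\Dsg(R)$,
\begin{displaymath}
f_\varphi:=\Delta^{-1}\varphi\colon k\to Tk.
\end{displaymath}

\begin{lemma}\label{lem:socle}
Let $M$ be a nonzero object of $\Dsg(R)$. There are a shift $L$ of $M$ and maps $b\colon L\to k$ and $a\colon k\to TL$ in $\Dsg(R)$ such that
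\begin{enumerate}
\item $Tb\circ a=f_\varphi$ for some socle lift $\varphi$,
\item $\tau(f_\varphi)=\tau(a\circ b)=\pm s\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a minimal resolution of $M$. As $M$ is not perfect, $F_i\neq0$ for $i\gg0$. Both $F$ and $\overline F\simeq M\otimes K$ have bounded homology. After shifting, we may therefore assume that $F_0\neq0$ and that $H_i(F)=H_i(\overline F)=0$ for all $i\geq0$. Put $L:=\operatorname{coker}\partial_1$ and $L':=\operatorname{coker}\partial_2$. Then $L\cong M$ in $\Dsg(R)$, and there is an exact sequence
\begin{displaymath}
0\to L'\to F_0\to L\to0
\end{displaymath}
with $L'\subseteq\m F_0$. Let $\Delta_L\colon TL\to L'\otimes K$ be its connecting map tensored with $K$. This is invertible in $\Dsg(R)$.

The exactness of $\overline F$ in nonnegative degrees gives
\begin{displaymath}
L'\otimes K\simeq L'/\boldsymbol{x}L'\cong\ker(\overline F_0\to\overline F_{-1}).
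\end{displaymath}
Choose $e\in F_0$ and $e^*\colon F_0\to R$ with $e^*(e)=1$. By minimality, $se$ lies in the displayed kernel. Thus $1\mapsto se$ defines a map $\alpha\colon k\to L'\otimes K$ in $D^b(R)$. The functional $e^*$ restricts to a map $\beta\colon L'\to\m$ and induces a map $b\colon L\to k$. Set
\begin{displaymath}
a:=\Delta_L^{-1}\alpha,\qquad\varphi:=(\beta\otimes K)\alpha.
\end{displaymath}
The composite $\rho\varphi\colon k\to K\simeq\overline R$ sends $1$ to $e^*(se)=s$, so $\varphi$ is a socle lift. Naturality of connecting maps gives $\Delta\circ Tb=(\beta\otimes K)\Delta_L$. This proves (1).

The first equality in (2) is Lemma~\ref{lem:cyclic}. For the second, replace $F$ by the resolution $F_{\geq0}$ of $L$. Up to sign, $\Delta_L$ is induced by the projection $F\to F_{\geq1}$. The map $\alpha b$ is represented by a cycle of degree one in $\Hom(F,F_{\geq1}\otimes K)$. View this cycle as a homogeneous map $\tilde y\colon F\to F\otimes K$. Then $\tilde y$ represents $\pm a\circ b$, and $d\bar y$ takes values in $\overline F_0$. So the only possibly nonzero component of $d\bar y$ is $\partial_1\bar y_0$, which is the composite
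\begin{displaymath}
\overline F_0\to L/\boldsymbol{x}L\xrightarrow{b}k\xrightarrow{\alpha}L'/\boldsymbol{x}L'\subseteq\overline F_0,\qquad v\mapsto e^*(v)se.
\end{displaymath}
Its trace is $s$.
\end{proof}

When $R$ has positive depth, socle lifts are not unique, and $\varphi$ may depend on $M$. The next two lemmas control this ambiguity. The first passes from an approximation by a perfect complex to a retract, a technique also used in \cite{OS,LO}.

\begin{lemma}\label{lem:retract}
Let $\xi\colon k\to k[n]$ be a nonzero map in $D^b(R)$. If its image in $\Dsg(R)$ factors through an object $Y$, then $k$ is a retract of $Y\otimes P$ in $\Dsg(R)$ for some perfect complex $P$.
\end{lemma}

\begin{proof}
Let $F$ be the minimal resolution of $k$. Then $\xi$ is a nonzero functional on $F_n\otimes k$, so $H_n(\xi\otimes^{\mathbb{L}}k)\neq0$. Put $P:=F_{\leq n}$. The map $P\to k$ induces an isomorphism $H_n(k\otimes P)\to H_n(k\otimes^{\mathbb{L}}k)$. By naturality,
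\begin{displaymath}
\xi\otimes P\colon k\otimes P\to k[n]\otimes P
\end{displaymath}
is nonzero on $H_n$. Its source and target are complexes of $k$-vector spaces with zero differential. Hence there are maps $k[n]\to k\otimes P$ and $k[n]\otimes P\to k[n]$ whose composite with $\xi\otimes P$ is the identity of $k[n]$. In $\Dsg(R)$ this composite factors through $Y\otimes P$. Shifting $P$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:sum}
If $k$ is a retract of $A\oplus B$ in $\Dsg(R)$, then $k\in\langle A\rangle$ or $k\in\langle B\rangle$.
\end{lemma}

\begin{proof}
We may assume $k\neq0$ in $\Dsg(R)$. Write $\operatorname{id}_k=p+q$, where $p$ factors through $A$ and $q$ factors through $B$. Represent $p,q$ by homogeneous endomorphisms $\tilde p,\tilde q$ of the minimal resolution $F$ of $k$. Then $\tilde p+\tilde q-\operatorname{id}$ is a boundary plus a finite map. Boundaries have entries in $\m$, so $\tilde p_n+\tilde q_n\equiv\operatorname{id}\pmod\m$ for $n\gg0$.

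Fix such an $n$, large enough that $\tilde p$ and $\tilde q$ induce chain maps $F\to F_{\geq n}$. As $F_n\neq0$, one of the two summands, say $\tilde p_n$, is nonzero modulo $\m$. Choose $\eta\colon F_n\to k$ with $\eta\tilde p_n\neq0$. Both functionals define maps $k\to k[n]$ in $D^b(R)$, and the one defined by $\eta\tilde p_n$ is nonzero by minimality. Its image in $\Dsg(R)$ is $\eta\circ p$, which factors through $A$. Lemma~\ref{lem:retract} and Remark~\ref{rmk:action} give $k\in\langle A\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Put $\cA:=\langle M\rangle$ and $\cB:=\langle N\rangle$, so that $\Homsg(\cA,\cB)=0$. Lemma~\ref{lem:socle} gives a nonzero map from an object of $\cA$ to $k$, so $k\notin\cB$. It also gives a nonzero map from $k$ to an object of $\cB$, so $k\notin\cA$.

By the same lemma, there are socle lifts $\varphi,\psi$ such that $f_\varphi$ factors through some $A\in\cA$, $f_\psi$ factors through some $B\in\cB$, and $\tau(f_\varphi)\neq0$. We claim that $\varphi=\psi$. Since $\rho(\varphi-\psi)=0$, the triangle \eqref{eq:triangle} gives a map $u\colon k\to Tk$ in $D^b(R)$ with $\varphi-\psi=\Delta u$. Its image in $\Dsg(R)$ is $f_\varphi-f_\psi$, which factors through $A\oplus B$. Now $Tk$ is a finite sum of shifts of $k$. If $u\neq0$, then Lemma~\ref{lem:retract} applies to one of its components, and $k$ is a retract of $(A\otimes P)\oplus(B\otimes P)$ for some perfect $P$. Lemma~\ref{lem:sum} then puts $k$ in $\cA$ or in $\cB$, which we have excluded. This proves the claim.

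Every object of $\cB*\cA$ is a direct sum of an object of $\cA$ and an object of $\cB$, since the connecting map vanishes. Hence $\cA*\cB$ is closed under extensions, and $\langle M\oplus N\rangle$ consists of the retracts of its objects. If $k$ were such a retract, then Lemma~\ref{lem:vanishing} applied to $f_\varphi=f_\psi$ would give $\tau(f_\varphi)=0$. This is a contradiction.
\end{proof}

To pass to Theorem~\ref{thm:main}, we use a variant of Neeman's construction of adjoints from precovers \cite[Proposition 1.4]{Neeman}. We include a proof because idempotents need not split in $\Dsg(R)$.

\begin{lemma}\label{lem:neeman}
Let $\cX$ be a precovering thick subcategory of a triangulated category $\cT$. Then $Y\oplus Y[1]\in\cX*\cX^\perp$ for every $Y\in\cT$.
\end{lemma}

\begin{proof}
Choose a precover $p\colon X_1\to Y$, with fiber $Z\to X_1$, and a precover $X_2\to Z$. Let $j\colon X_1\to X$ be the cone of $X_2\to X_1$. Then $X\in\cX$, and $p=qj$ for some $q\colon X\to Y$. Since $p$ is a precover, $q=ph$ for some $h\colon X\to X_1$. Put $e:=jh$, so that $qe=q$.

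Let $U\in\cX$ and let $w\colon U\to X$ satisfy $qw=0$. Then $phw=0$, so $hw$ factors through $Z$ and hence through $X_2$. Therefore $ew=jhw=0$. Taking $w=1-e$ shows that $e$ is idempotent. It follows that $\Hom(U,q)$ is surjective with kernel the image of $1-e$. Thus $q$ identifies both the kernel and the cokernel of $1-e$ on $\Hom(U,X)$ with $\Hom(U,Y)$.

Let $C\in\cX$ be the cone of $1-e$. The pair $(q,q)$ is a map from the arrow $1-e\colon X\to X$ to the arrow $0\colon Y\to Y$. Complete it to a map of triangles with third component $C\to Y\oplus Y[1]$. By the long exact sequences and the five lemma, this component is an isomorphism after applying $\Hom(U,-)$ for any $U\in\cX$. So its cone lies in $\cX^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cX\neq0$ be precovering. By Lemma~\ref{lem:neeman}, $k\in\langle M\oplus N\rangle$ for some $M\in\cX$ and $N\in\cX^\perp$. If $\cX^\perp\neq0$, then after adding summands we may assume $M$ and $N$ are nonzero, contrary to Theorem~\ref{thm:pair}. Hence $\cX^\perp=0$, and Lemma~\ref{lem:neeman} shows that every object belongs to $\cX$. The preenveloping case is the same, with Lemma~\ref{lem:neeman} applied in the opposite category. In particular, every semiorthogonal decomposition of $\Dsg(R)$ is trivial.

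The idempotent completion is triangulated by \cite{BS}. Suppose $(\cA,\cB)$ is a nontrivial semiorthogonal decomposition of it. Choose nonzero objects $A\in\cA$ and $B\in\cB$ that together build $k$. The objects $M:=A\oplus A[1]$ and $N:=B\oplus B[1]$ are cones of idempotents in $\Dsg(R)$, so they belong to $\Dsg(R)$. They contradict Theorem~\ref{thm:pair}.
\end{proof}

There is also a statement for rings that are not local. For a subcategory $\cX$ of $\Dsg(R)$, let $\operatorname{Supp}\cX$ be the set of primes at which some object of $\cX$ is not perfect. This set is stable under specialization.

\begin{corollary}\label{cor:global}
Let $R$ be a Noetherian ring and $(\cA,\cB)$ a semiorthogonal decomposition of $\Dsg(R)$. Then $\Homsg(\cB,\cA)=0$, and the singular locus satisfies
\begin{displaymath}
\operatorname{Sing}R=\operatorname{Supp}\cA\sqcup\operatorname{Supp}\cB.
\end{displaymath}
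If $\operatorname{Sing}R$ is closed and connected, then the decomposition is trivial.
\end{corollary}

\begin{proof}
Let $\p$ be a prime. By Remark~\ref{rmk:consequences}(1), the images of $\cA$ and $\cB$ in $\Dsg(R_\p)$ are semiorthogonal. Localizing the decomposition triangle of $R/\p$ shows that together they build the residue field of $R_\p$. So at least one image is nonzero when $\p\in\operatorname{Sing}R$, and at most one is nonzero by Theorem~\ref{thm:pair}. This gives the partition. It also shows that $\Homsg(B,A)_\p=0$ for all $A\in\cA$, $B\in\cB$ and all $\p$, whence $\Homsg(B,A)=0$.

If $\operatorname{Sing}R$ is closed, then each of its finitely many irreducible components lies in one of the two supports. So both supports are closed. If $\operatorname{Sing}R$ is also connected, then one support is empty, and the corresponding subcategory is zero by Remark~\ref{rmk:consequences}(1).
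\end{proof}

We turn to strong generation. The link with Theorem~\ref{thm:main} is the following form of the tower construction in \cite{BVdB}.

\begin{lemma}\label{lem:tower}
Let $\cX$ be a thick subcategory of a triangulated category $\cT$, and let $\cG\subseteq\cX$. Assume that $|\cG|_1$ is precovering in $\cT$, and that for some $m$ every composite of $m$ $\cG$-ghosts is an $\cX$-ghost. Then $\cX$ is precovering.
\end{lemma}

\begin{proof}
Given $Y_0$, define $Y_i\to Y_{i+1}$ to be the cone of a $|\cG|_1$-precover of $Y_i$. These maps are $\cG$-ghosts. The fiber $X\to Y_0$ of $Y_0\to Y_m$ has $X\in\cX$ by the octahedral axiom. Any map from $\cX$ to $Y_0$ becomes zero in $Y_m$, and so factors through $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
By Theorem~\ref{thm:main}, it suffices to verify the hypotheses of Lemma~\ref{lem:tower}. In case (2), take $\cG=\{G\}$. By Remark~\ref{rmk:consequences}(2), $\Homsg(G,Y)$ is finitely generated over $R$ for every $Y$, and a finite set of generators defines a precover. The ghost lemma allows us to take $m=n$.

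In case (1), take $\cG=\{G[-i]:i\geq0\}$. Choose $R\to R'\leftarrow Q$ as in Definition~\ref{def:cidim}, and write $(-)'$ for $-\otimes_RR'$.

We first construct precovers. Fix $Y\in D^b(R)$. By Remarks~\ref{rmk:consequences}(2) and~\ref{rmk:operators}(2), there is an $i_0\geq0$ with $\Homsg(G,Y[i])=\Ext^i_R(G,Y)$ for $i\geq i_0$. The module $\Ext^{\geq i_0}_{R'}(G',Y')$ is finitely generated over $R'[\chi_1,\dots,\chi_c]$, and hence over $\Ext_{R'}^{\geq0}(G',G')$. By faithfully flat descent, $\Ext^{\geq i_0}_R(G,Y)$ is finitely generated over $\Ext^{\geq0}_R(G,G)$. Take finitely many homogeneous generators of it, together with finitely many $R$-module generators of $\Homsg(G,Y[i])$ for each $0\leq i<i_0$. The sum of the corresponding maps $G[-i]\to Y$ is a $|\cG|_1$-precover.

Next we claim that every shift of $G'$ lies in $|\cG'|_{2^c}$ inside $\Dsg(R')$. Fix $r\geq1$. Put $C_0:=G'$ and
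\begin{displaymath}
C_j:=\operatorname{cone}\big(\chi_j^r\colon C_{j-1}[-2r]\to C_{j-1}\big)\qquad(1\leq j\leq c).
\end{displaymath}
Let $\ell$ be the residue field of $R'$. By the long exact sequences, $\Ext^*_{R'}(C_c,\ell)$ is killed by a power of each $\chi_j$. It is also finitely generated over $R'[\chi_1,\dots,\chi_c]$, so it is bounded and $C_c$ is perfect. The cone of $C_0\to C_c$ is therefore isomorphic to $G'[1]$ in $\Dsg(R')$. By construction, this cone is an iterated extension of $2^c-1$ objects of the form $G'[-l(2r-1)]$ with $l\geq1$. Hence $G'[i]\in|\cG'|_{2^c}$ whenever $i\leq2r$. As $r$ is arbitrary, the claim follows.

Finally we descend ghosts along $R\to R'$, as is done for bounded derived categories in \cite[\S3]{LO}. Let $g$ be a composite of $2^c$ $\cG$-ghosts. By Remark~\ref{rmk:consequences}(1), $g'$ is a composite of $2^c$ $\cG'$-ghosts. The claim and the ghost lemma give $\Homsg(G'[i],g')=0$ for all $i\in\mathbb{Z}$. By faithful flatness, $\Homsg(G[i],g)=0$ for all $i$. Since $\cX=\langle G\rangle_n$, a second use of the ghost lemma shows that Lemma~\ref{lem:tower} applies with $m=2^cn$.

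Thus $\cX=\Dsg(R)$ in both cases. In case (1), this means that $G\oplus R$ builds $k$ in $D^b(R)$. Then $k\otimes_RR'$ is perfect over $Q$, and $R$ is a complete intersection by Remark~\ref{rmk:operators}(3).
\end{proof}

\begin{example}\label{ex:factorizations}
Let $Q$ be a singular local ring, and let $R$ be its quotient by a nonempty regular sequence in the square of the maximal ideal. The complexes that are perfect over $Q$ form a thick subcategory of $\Dsg(R)$ which does not contain $k$. For a sequence of length one, these are the objects that come from matrix factorizations over $Q$. All of them have finite complete intersection dimension. By Theorem~\ref{thm:strong}(1), no nonzero thick subcategory consisting of such complexes is strongly generated.
\end{example}

\begin{thebibliography}{CPST08}

\bibitem[Aus78]{Auslander} M.~Auslander, \textit{Functors and morphisms determined by objects}, Representation theory of algebras, Lecture Notes in Pure and Appl. Math. 37, Dekker, 1978, 1--244.

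\bibitem[AB00]{AB} L.~L.~Avramov and R.-O.~Buchweitz, \textit{Support varieties and cohomology over complete intersections}, Invent. Math. 142 (2000), 285--318.

\bibitem[AGP97]{AGP} L.~L.~Avramov, V.~N.~Gasharov and I.~V.~Peeva, \textit{Complete intersection dimension}, Publ. Math. IH\'{E}S 86 (1997), 67--114.

\bibitem[AS98]{AS} L.~L.~Avramov and L.-C.~Sun, \textit{Cohomology operators defined by a deformation}, J. Algebra 204 (1998), 684--710.

\bibitem[AV07]{AV} L.~L.~Avramov and O.~Veliche, \textit{Stable cohomology over local rings}, Adv. Math. 213 (2007), 93--139.

\bibitem[BS01]{BS} P.~Balmer and M.~Schlichting, \textit{Idempotent completion of triangulated categories}, J. Algebra 236 (2001), 819--834.

\bibitem[BK90]{BK} A.~Bondal and M.~Kapranov, \textit{Representable functors, Serre functors, and mutations}, Math. USSR-Izv. 35 (1990), 519--541.

\bibitem[BV03]{BVdB} A.~Bondal and M.~Van den Bergh, \textit{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. 3 (2003), 1--36.

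\bibitem[Bri99]{Bridgeland} T.~Bridgeland, \textit{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. 31 (1999), 25--34.

\bibitem[Buc21]{Buchweitz} R.-O.~Buchweitz, \textit{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem[CPST08]{CPST} L.~W.~Christensen, G.~Piepmeyer, J.~Striuli and R.~Takahashi, \textit{Finite Gorenstein representation type implies simple singularity}, Adv. Math. 218 (2008), 1012--1026.

\bibitem[DM26]{DM} S.~Dey and Y.~Mifune, \textit{Ranks of Verdier quotients of derived categories over local rings}, arXiv:2609.06456.

\bibitem[EL18]{EL} A.~Elagin and V.~Lunts, \textit{Regular subcategories in bounded derived categories of affine schemes}, Sb. Math. 209 (2018), 1756--1782.

\bibitem[Goi92]{Goichot} F.~Goichot, \textit{Homologie de Tate--Vogel \'{e}quivariante}, J. Pure Appl. Algebra 82 (1992), 39--64.

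\bibitem[Gul74]{Gulliksen} T.~H.~Gulliksen, \textit{A change of ring theorem with applications to Poincar\'{e} series and intersection multiplicity}, Math. Scand. 34 (1974), 167--183.

\bibitem[KO15]{KO} K.~Kawatani and S.~Okawa, \textit{Nonexistence of semiorthogonal decompositions and sections of the canonical bundle}, arXiv:1508.00682.

\bibitem[Kel65]{Kelly} G.~M.~Kelly, \textit{Chain maps inducing zero homology maps}, Proc. Cambridge Philos. Soc. 61 (1965), 847--854.

\bibitem[LO24]{LO} P.~Lank and N.~Olander, \textit{Approximation by perfect complexes detects Rouquier dimension}, arXiv preprint, 2024.

\bibitem[Mur13]{Murfet} D.~Murfet, \textit{Residues and duality for singularity categories of isolated Gorenstein singularities}, Compos. Math. 149 (2013), 2071--2100.

\bibitem[Nee10]{Neeman} A.~Neeman, \textit{Some adjoints in homotopy categories}, Ann. of Math. 171 (2010), 2143--2155.

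\bibitem[O\v{S}12]{OS} S.~Oppermann and J.~\v{S}\v{t}ov\'{i}\v{c}ek, \textit{Generating the bounded derived category and perfect ghosts}, Bull. Lond. Math. Soc. 44 (2012), 285--298.

\bibitem[Orl04]{Orlov} D.~Orlov, \textit{Triangulated categories of singularities and D-branes in Landau--Ginzburg models}, Proc. Steklov Inst. Math. 246 (2004), 227--248.

\bibitem[SG26]{SG} \textit{Strong generation of subcategories in module and singularity categories over local rings}, arXiv:2612.27638.

\bibitem[Tak11]{Takahashi} R.~Takahashi, \textit{Contravariantly finite resolving subcategories over commutative rings}, Amer. J. Math. 133 (2011), 417--436.

\bibitem[Tat68]{Tate} J.~Tate, \textit{Residues of differentials on curves}, Ann. Sci. \'{E}cole Norm. Sup. (4) 1 (1968), 149--159.

\end{thebibliography}

\end{document}
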